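\documentclass[pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newtheorem{result}{Result}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Closed-form decoherence dynamics of $1/f$ noise on all time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we solve the decoherence dynamics of a resonator weakly coupled to a thermal
reservoir with $1/f^x$ noise. We obtain the nonequilibrium Green's functions in closed form, with
error bounds that are uniform as $x\to1$ and as the infrared cutoff is lowered. Memory is
governed by the static frequency shift $\lambda\propto\eta/(1-x)$, which we treat to all orders,
and not by the coupling $\eta$ itself. After the damping has ended, the resonator keeps heating
on a logarithmic time scale. Above the localized-mode threshold it reaches a photon number of
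order $\eta^{-2}$ along a universal curve. Near $x=1$ and for $\lambda\le1/2$, the best Markovian
approximation has an error of order $\eta/(1-x)$. Finally, we count the deaths and revivals of
Wigner negativity and of entanglement, whose number grows as $1/\eta$ at fixed $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Noise with a spectrum close to $1/f$ is present in nearly every solid-state device, and it limits
the coherence of superconducting circuits and nanomechanical resonators \cite{rmp}. It is hard
to treat because each decade of frequency carries the same power, so the environment has no
short correlation time.

Most of the literature models such noise by a classical field, often with the slowest components
frozen \cite{rmp}. Collapses and revivals of nonclassicality are known for an oscillator driven
by a detuned classical random field \cite{trapani}. For a qubit, Burkard found logarithmic memory
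effects of $1/f$ noise in the Born approximation, which requires a small integrated noise power
\cite{burkard}, and non-Markovianity has been evaluated numerically \cite{abdi}. Rigorous error
bounds for Markovian master equations \cite{davies,mozgunov} have become uniform in time
\cite{merkli,ikeuchi} and exponentially small at weak coupling \cite{agerskov}. They need an
integrable reservoir correlation function. For $1/f^x$ noise this function decays as
$t^{-(1-x)}$, so they do not apply.

Ali, Lo and Zhang \cite{ALZ} gave a fully quantum description of a resonator under $1/f^x$ noise,
using the exact master equation of Refs.~\cite{lei,general}. They solved for the Green's functions
numerically at selected parameters. The dissipation coefficient stayed positive while the
fluctuation coefficient changed sign, which they identified as non-Markovian dynamics induced by
noise alone. Exact integral representations exist for this and related linear models
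\cite{general,rancon,fleming}. To our knowledge, however, there is no controlled evaluation of
them that remains valid as $x\to1$ and at arbitrarily long times.

We give such an evaluation here for a whole class of reservoirs. It proves the effect seen in
Ref.~\cite{ALZ}, determines its size, and reveals two later stages of the dynamics.
Section~\ref{sec:model} sets up the model, and Sec.~\ref{sec:noise} derives the stationary noise
spectrum. Section~\ref{sec:dyn} contains the main results, Eqs.~(\ref{main}) and (\ref{runaway}).
In Sec.~\ref{sec:wigner} we bound the distance from all Markovian evolutions and count the
revivals of nonclassical states. Section~\ref{sec:conc} concludes.

\section{The model and its exact master equation}\label{sec:model}

We use units in which $\hbar$, $k_B$ and the resonator frequency $\omega_0$ equal one, and write
the spectral density as $J=2\pi j$. The Hamiltonian of Ref.~\cite{ALZ} is
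\begin{equation}
H=a^\dagger a+\int_0^\infty\! d\omega\left[\omega\, b_\omega^\dagger b_\omega
+\sqrt{j(\omega)}\,(a^\dagger b_\omega+b_\omega^\dagger a)\right].
\end{equation}
The reservoir starts uncorrelated with the resonator, with occupation
$\bar n(\omega)=(e^{\omega/T}-1)^{-1}$. We put $n_0=\bar n(1)$. The Heisenberg solution is
$a(t)=u(t)a+\int\psi_t(\omega)b_\omega\,d\omega$, where
\begin{equation}
i\dot u=u+\int\!\sqrt j\,\psi\,d\omega,\qquad i\dot\psi=\omega\psi+\sqrt j\,u .
\label{eom}
\end{equation}
We write this as $(u,\psi_t)=e^{-iht}e_0$, with $h$ the one-particle Hamiltonian and $e_0=(1,0)$.
The propagating Green's function is $u(t)$, and the correlation Green's function is
$v(t)=\int\bar n|\psi_t|^2d\omega$. The exact master equation reads \cite{lei,ALZ}
\begin{equation}
\dot\rho=-i\omega_0'[a^\dagger a,\rho]
+\gamma\,(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a)+\widetilde\gamma\,\mathcal D\rho ,
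\label{master}
\end{equation}
with $\mathcal D\rho=-[a,[a^\dagger,\rho]]$, $\gamma+i\omega_0'=-\dot u/u$ and
$\widetilde\gamma=\dot v+2\gamma v$. Its solution is the Gaussian channel
$\Phi_t=e^{v\mathcal D}\mathcal L_u$. Here $\mathcal L_u$ is pure loss with amplitude $u$, and
$e^{v\mathcal D}$ adds $v$ photons of classical noise.

We assume that $j>0$ has three continuous derivatives on $(0,\infty)$ and that, with $\ep=j(1)$,
\begin{equation}
|\omega^m j^{(m)}(\omega)|\le\frac{M\ep}{(1+\omega)^2}\quad(m=0,1,2,3),\qquad
\lambda=\int_0^\infty\frac{j(\omega)}{\omega}\,d\omega<\infty .
\label{class}
\end{equation}
The two main examples are
\begin{align}
j&=\eta\,\omega_c^{1-s}\omega^se^{-\omega/\omega_c},&
\lambda&=\eta\omega_c\Gamma(s)\simeq\eta\omega_c/s, \label{exa}\\
j&=\eta\,\omega_c\frac{\omega}{\omega+\omega_{\rm ir}}e^{-\omega/\omega_c},&
\lambda&=\eta\omega_c[\ln(1/\omega_{\rm ir})+O(1)]. \label{exb}
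\end{align}
The first is the $1/f^x$ reservoir of Ref.~\cite{ALZ}, with $s=1-x\in(0,1]$. The second is $1/f$
noise with an infrared cutoff $\omega_{\rm ir}\in(0,1]$. In both, $\ep$ is of order $\eta$ and $M$
depends only on $\omega_c$. Weak coupling does not make $\lambda$ small: the values
$\eta=10^{-3}$, $x=0.9999$, $\omega_c=1$ of Ref.~\cite{ALZ} give $\lambda\approx10$.

Unless stated otherwise, constants $C$ and those in $O(\cdot)$ depend only on $M$, and ``weak
coupling'' means that $\ep$ is below such a constant. We write $f\asymp g$ if $f/g$ is bounded above
and below by positive constants.

For $\im z\ge0$, $z\ne0$, with real values approached from above, define
\begin{equation}
\Sigma(z)=\int_0^\infty\frac{j(\omega)\,d\omega}{z-\omega},\qquad
G(z)=\frac1{z-1-\Sigma(z)},\qquad
L(r)=\int_r^\infty\frac{j}{\omega}\,d\omega\le M\ep\ln\Big(1+\frac1r\Big).
\end{equation}
All our estimates rest on the bounds
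\begin{equation}
\Sigma(z)=-L(|z|)+O(\ep),\qquad z\Sigma'(z)=O(\ep),\qquad z^2\Sigma''(z)=O(\ep).
\label{sigma}
\end{equation}
To prove the first, put $r=|z|$ and split the integral at $r/2$ and $2r$. The lower part is at
most $M\ep$. The upper part is $-L(r)+O(\ep)$, because there
$|(z-\omega)^{-1}+\omega^{-1}|\le2r/\omega^2$ and $L(r)-L(2r)\le M\ep$. In the middle part,
$|j(\omega)-j(r)|\le2M\ep|z-\omega|/r$ and $\int_{r/2}^{2r}d\omega/(z-\omega)$ is bounded, so this
part is $O(\ep)$. Integration by parts shows that $z\Sigma'(z)$ is the same integral with
$\omega j'$ in place of $j$. For that function, $L(r)$ is replaced by $-j(r)=O(\ep)$. This gives the
second bound, and one repetition gives the third.

\section{Stationary spectrum of quantum $1/f$ noise}\label{sec:noise}

Let $\mu$ be the spectral measure of $h$ in the state $e_0$, so that $u=\int e^{-iEt}d\mu$ and
$G=\int d\mu/(z-E)$. On $(0,\infty)$ it has the density $\varrho=-\im G/\pi=j|G|^2$. On the
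negative axis, $1/G$ increases from $-\infty$ to $\lambda-1$. A localized mode therefore exists at
a negative frequency $-\omega_*$ exactly when $\lambda>1$ \cite{general,rancon}. Its weight is
$\mathcal Z=[1+\int j\,(\omega+\omega_*)^{-2}d\omega]^{-1}$. For $\lambda<1$, terms containing
$\mathcal Z$ are absent below.

Let $\lambda\neq1$. Taking $\delta\to0$ in $-G(-\delta)=\int d\mu/(E+\delta)$ shows that $\mu$ has no
atom at zero and that
\begin{equation}
\int_0^\infty\frac{\varrho}{\omega}\,d\omega=\frac1{1-\lambda}+\frac{\mathcal Z}{\omega_*}.
\label{sum}
\end{equation}
We define the noise spectrum by
$\lim_{t\to\infty}\langle a^\dagger(t+\tau)a(t)\rangle=\int S(\omega)e^{i\omega\tau}d\omega/2\pi$.

\begin{result}
At any coupling with $\lambda\ne1$,
\begin{equation}
\frac{S(\omega)}{2\pi}=\bar n(\omega)\varrho(\omega)+\mathcal Z^2\Big[\langle a^\dagger a\rangle_{t=0}
+\int_0^\infty\frac{\bar n(\omega')j(\omega')}{(\omega'+\omega_*)^2}\,d\omega'\Big]\delta(\omega+\omega_*).
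\label{spectrum}
\end{equation}
\end{result}

To derive this, split $\psi_t$ into its localized part
$-\mathcal Z\sqrt j\,e^{i\omega_*t}/(\omega+\omega_*)$ and the remainder $\psi_t^c$. For each
$\omega>0$, Eq.~(\ref{eom}) and the Riemann--Lebesgue lemma give
\begin{equation}
e^{i\omega t}\psi^c_t(\omega)=\sqrt j\,\Big[\frac{\mathcal Z}{\omega+\omega_*}
+\int\varrho(E)\frac{1-e^{i(\omega-E)t}}{\omega-E}\,dE\Big]\longrightarrow\sqrt j\,G(\omega).
\label{point}
\end{equation}
For any vector $\Psi$ with reservoir component $\phi$, block inversion of $h+\delta$ gives
\[
\langle\Psi,(h+\delta)^{-1}\Psi\rangle=\int\frac{|\phi|^2d\omega}{\omega+\delta}
-\frac{|\langle e_0,(h+\delta)^{-1}\Psi\rangle|^2}{G(-\delta)} .
\]
We apply this to the continuum part of $e^{-iht}e_0$ and let $\delta\to0$:
\[
\int\frac{|\psi_t^c|^2}{\omega}d\omega=\int\frac\varrho\omega\, d\omega
-(1-\lambda)\Big|\int\frac\varrho\omega e^{-i\omega t}d\omega\Big|^2 .
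\]
The last term vanishes as $t\to\infty$. Pointwise convergence and convergence of norms together
imply that Eq.~(\ref{point}) holds in $L^2(d\omega/\omega)$. Since $\bar n\le T/\omega$, we may
insert the limit into
$\langle a^\dagger(t+\tau)a(t)\rangle=u^*(t+\tau)u(t)\langle a^\dagger a\rangle_{t=0}
+\int\bar n\,\psi^*_{t+\tau}\psi_t\,d\omega$. The cross terms vanish by the Riemann--Lebesgue
lemma, which leaves Eq.~(\ref{spectrum}).

By Eq.~(\ref{sigma}), $-1/G(\omega)=1-\omega-L(\omega)+O(\ep)$. The $1/f^x$ law $S=TJ/\omega$ thus
has relative error $O(\ep+\omega+\omega/T+L(\omega))$ whenever these quantities are small. It
holds over at least of order $1/\ep$ decades, and fails where $L(\omega)$ becomes of order one.
In Ref.~\cite{ALZ} the thermal term proportional to $\mathcal Z^2$ appears as a continuous density
and is dropped because $\mathcal Z$ is tiny. Equation~(\ref{spectrum}) places it in the discrete
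line. We shall see that this line carries almost all of the stationary noise power.

\section{Decoherence dynamics under $1/f^x$ noise at all times}\label{sec:dyn}

\subsection{An exact relation between the Green's functions}

Define $\chi(t)=i\int_0^tu(\tau)d\tau$ and $q(\omega)=T/\omega-\bar n(\omega)\in[0,\frac12]$. At any
coupling,
\begin{equation}
v=T\big[2\re\chi-(1-\lambda)|\chi|^2\big]-Q,\qquad Q=\int q|\psi_t|^2d\omega\in[0,\tfrac12].
\label{identity}
\end{equation}
Indeed, let $Y=\int\sqrt j\,\psi\,d\omega/\omega$, which converges because $|\psi_t|\le t\sqrt j$.
Equation~(\ref{eom}) gives $i\dot Y=i\dot u-(1-\lambda)u$, so $Y=u-1+(1-\lambda)\chi$. Since
$\re(u^*\dot\chi)=0$,
\[
\frac d{dt}\int\frac{|\psi|^2}\omega\,d\omega=-2\re(Y^*\dot\chi)
=\frac d{dt}\big[2\re\chi-(1-\lambda)|\chi|^2\big],
\]
and Eq.~(\ref{identity}) follows. Its first term is the analogue of the variance formula for the
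classical generalized Langevin equation \cite{adelman}. All infrared-singular behavior of $v$ is now
contained in $\lambda$ and $\chi$.

\subsection{Closed form and logarithmic heating}

Let $\zeta=1+\Sigma(1)=\Omega-i\gamma_0$, where $\gamma_0=\pi\ep$ and $\Omega=1+O(\ep)$. We define
\begin{equation}
w(t)=e^{-i\zeta t},\qquad \ell(t)=\int_{1/t}^\infty\frac{j}{\omega}\,d\omega,\qquad \alpha(t)=1-\ell(t).
\end{equation}
The function $\ell(t)$ is the part of $\lambda$ due to the modes that have had time to respond.

\begin{result}\label{r:main}
At weak coupling, for all $t\ge0$,
\begin{equation}
u=w+O(\ep),\qquad \dot u=-iu+O(\ep).
\label{ubound}
\end{equation}
There is a constant $C_0$ such that, for all $T\ge0$ and all $t$ with $\alpha(t)\ge C_0\ep$,
\begin{equation}
v(t)=n_0(1-e^{-2\gamma_0t})+T\left[\frac{\lambda-\ell^2}{(1-\ell)^2}
-2\,\frac{\lambda-\ell}{1-\ell}\,e^{-\gamma_0t}\cos\Omega t+\lambda e^{-2\gamma_0t}\right]
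+O\Big(\ep+\ep T\,\frac{\alpha+|1-\lambda|}{\alpha^3}\Big).
\label{main}
\end{equation}
In particular, at fixed $T$ and fixed $\lambda<1$ the error is $O(\ep)$ on the whole time axis.
\end{result}

Bounds like Eq.~(\ref{ubound}) are familiar from resonance theory \cite{king}. We derive it here
because we need uniformity over the class (\ref{class}). The new statement is Eq.~(\ref{main}).
The proof has four steps. Throughout, $\sigma=\Sigma-\Sigma(1)$, $G_0=(z-\zeta)^{-1}$ and
$R=G-G_0=\sigma GG_0$.

\emph{(i) The resonance.} On $I=[\frac12,\frac32]$ we have $|\sigma|\le C\ep|\omega-1|$ and
$|(\omega-1)G_0|\le C$. Since $1/G=1/G_0-\sigma$, it follows that $|G|\le2|G_0|$. Inserting
$\sigma=\Sigma'(1)(\omega-\zeta)+O(\ep^2+\ep(\omega-1)^2)$ into $R=\sigma G_0^2+\sigma^2G_0^2G$ gives
\[
R=\Sigma'(1)G_0+O(\ep+\ep^2|G_0|^2).
\]
The remainder has integral $O(\ep)$ over $I$. Let $f$ be a fixed smooth function supported in $I$.
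The Fourier transform of $fG_0$ is bounded, because $G_0=-i\int_0^\infty e^{i\omega\tau}w(\tau)d\tau$
and $|w|\le1$. Hence
\begin{equation}
\int fG_0\,e^{-i\omega t}d\omega=O(1),\qquad\int fR\,e^{-i\omega t}d\omega=O(\ep),
\label{res}
\end{equation}
uniformly for real $t$, with constants that depend on $f$. We now fix a smooth cutoff
$0\le\varphi\le1$, supported in $I$ and equal to one for $|\omega-1|\le\frac14$.

\emph{(ii) The function $u$.} Since $\int(E-1)^2d\mu=\int j\,d\omega\le M\ep$, we have
$\int(1-\varphi)(1+|E-1|)\,d\mu=O(\ep)$. On $I$, $\varrho=\varrho_0-\im R/\pi$ with the Lorentzian
$\varrho_0=-\im G_0/\pi$. This Lorentzian has Fourier transform $w$, and mass $O(\ep)$ where
$\varphi\ne1$. Equation~(\ref{res}) therefore gives $u=w+O(\ep)$. It also gives
$i\dot u-u=\int(E-1)e^{-iEt}d\mu=O(\ep)$, because
$(\omega-1)\varrho_0=-\im[(\zeta-1)G_0]/\pi$.

\emph{(iii) The function $\chi$.} We claim that
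\begin{equation}
\chi=\frac1\alpha-w+O(\ep/\alpha^2).
\label{chi}
\end{equation}
For $t\le2$ this follows from step (ii) and $\ell=O(\ep)$. For $t\ge2$, let $\mathcal C$ be the real
axis with the segment $|\omega|<1/t$ replaced by the upper semicircle.

For $1/t\le|z|\le\frac12$, Eq.~(\ref{sigma}) gives $|1/G|\ge1-L(|z|)-|z|-C\ep$. This is at least
$\alpha/2$ if $|z|\le\ep$ and $C_0$ is large, and at least $\frac14$ if $|z|\ge\ep$. For
$|z|\ge\frac12$ we have $\Sigma=O(\ep)$. On the part of $\mathcal C$ with $|z-1|\ge\frac14$ we thus
have
\begin{equation}
|G|\le\frac{C}{\alpha(1+|z|)},\qquad|G_0|\le\frac C{1+|z|},\qquad
|\sigma|\le C\ep\ln\Big(2+\frac1{|z|}\Big).
\label{away}
\end{equation}
So $G$ is continuous up to $\mathcal C$, and the Laplace inversion contour can be moved there:
\begin{equation}
\chi=\frac{1-w}\zeta+\frac1{2\pi i}\int_{\mathcal C}R(z)\,e^{-izt}\frac{dz}z .
\label{inv}
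\end{equation}

Write $R=\varphi R-\ell/\alpha+P$, with $\varphi=0$ on the semicircle. The first term contributes
$O(\ep)$ by Eq.~(\ref{res}), and the constant contributes exactly $\ell/\alpha$. It remains to bound
the contribution of $P$. On the semicircle,
\[
\sigma=-\ell+O(\ep),\qquad G=-\frac1\alpha+O\Big(\frac{\ep+1/t}{\alpha^2}\Big),\qquad
G_0=-1+O(\ep+1/t).
\]
Since $\ell\le1$ and $\ell/t\le M\ep$, we get $P=O(\ep/\alpha^2)$ there. As $|e^{-izt}|\le e$, the
semicircle contributes $O(\ep/\alpha^2)$.

On the two rays, $R'=\Sigma'G^2-R(G+G_0)$. Equations~(\ref{sigma}) and (\ref{away}) give
$|\omega P'|\le C\ep/\alpha^2$, and hence $|P|\le C\ep(1+\ln|\omega t|)/\alpha^2$. After one
integration by parts, each ray contributes at most
\[
\frac{C\ep}{\alpha^2}\Big[1+\frac1t\int_{1/t}^\infty\frac{2+\ln\omega t}{\omega^2}\,d\omega\Big]
=O(\ep/\alpha^2).
\]
With $1+\ell/\alpha=1/\alpha$, this proves Eq.~(\ref{chi}).

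\emph{(iv) The term $Q$.} The norm, the mean of $h-1$ and the mean of $(h-1)^2$ are conserved. The
reservoir component of $(h-1)(u,\psi)$ is $(\omega-1)\psi+\sqrt j\,u$. Therefore
\begin{equation}
\int|\psi|^2=1-|u|^2,\qquad\int(\omega-1)|\psi|^2=-2\re[u^*(i\dot u-u)]=O(\ep),\qquad
\int(\omega-1)^2|\psi|^2\le4M\ep .
\label{moments}
\end{equation}
The functions $q$, $\omega q'$ and $\omega^2q''$ are bounded functions of $\omega/T$. So
$q=q(1)+q'(1)(\omega-1)+O((\omega-1)^2)$ uniformly in $T$, which gives
$Q=(T-n_0)(1-|w|^2)+O(\ep)$. Substituting this and Eq.~(\ref{chi}) into Eq.~(\ref{identity}), and
using $|\chi|\le C/\alpha$ in the error, yields Eq.~(\ref{main}). This completes the proof.

The order $\ep$ in $u=w+O(\ep)$ cannot be improved, since $1-|u|^2\le M\ep t^2$ while
$1-|w|^2\simeq2\pi\ep t$ at small fixed $t$.

Equation~(\ref{main}) describes two stages. Put $\theta=T\lambda$. For $\gamma_0t$ of order one,
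$\ell$ is negligible and
\begin{equation}
v\simeq n_0(1-|w|^2)+\theta\,|1-w|^2 .
\label{early}
\end{equation}
The second term gives the oscillations seen in Ref.~\cite{ALZ}. It is what a frozen random force
would produce, as in the quasistatic picture \cite{rmp}. That picture misses the next stage. After
the oscillations have died out, the term $(\lambda-\ell^2)/(1-\ell)^2$ keeps growing, with
$\ell\simeq\lambda(1-t^{-s})$ for Eq.~(\ref{exa}) and $\ell\simeq\eta\omega_c\ln t$, until
$t\sim1/\omega_{\rm ir}$, for Eq.~(\ref{exb}). For $\lambda<1$ the photon number climbs from
$n_0+\theta$ to $n_0+\theta/(1-\lambda)$.

\subsection{Heating above the localized-mode threshold}

For $\lambda>1$, $\alpha(t)$ reaches zero and Eq.~(\ref{main}) stops applying. The remaining times
are described by the Volterra function $\nu(z)=\int_0^\infty z^p\,dp/\Gamma(1+p)$. We need only
Ramanujan's representation of it \cite{volterra},
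\begin{equation}
\nu(i\tau)=e^{i\tau}-\int_0^\infty e^{-iy\tau}m(y)\,dy,\qquad m(y)=\frac1{y(\pi^2+\ln^2y)},\qquad
\int_0^\infty m\,dy=1 .
\end{equation}
The same Lorentzian in $\ln y$ occurs in the analytic running coupling of QCD \cite{shirkov}.

\begin{result}\label{r:run}
Take the reservoir (\ref{exa}) or (\ref{exb}). Fix $\omega_c$, $T>0$ and $\lambda>1$, and let
$\eta\to0$. With $\kappa=j(\omega_*)$,
\begin{equation}
\sup_{t\ge0}\left|\frac{\kappa^2\,v(t)}{T(\lambda-1)}-|\nu(i\omega_*t)|^2\right|\longrightarrow0 .
\label{runaway}
\end{equation}
For Eq.~(\ref{exa}), $\kappa/s\to\lambda-1$ and $\omega_*\asymp(1-1/\lambda)^{1/s}$. For
Eq.~(\ref{exb}), $\kappa/(\eta\omega_c)\to1$ and $\omega_*\asymp e^{-1/(\eta\omega_c)}$.
\end{result}

In this proof constants may depend on $\lambda$. The pole condition and Eq.~(\ref{sigma}) give
$1+\omega_*=L(\omega_*)+O(\ep)$. The bound on $L$ forces $\omega_*$ to be exponentially small in
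$1/\ep$, so $L(\omega_*)=1+O(\ep)$.

For Eq.~(\ref{exa}) we have $s\asymp\eta$ and $\lambda-L(\omega_*)=(\kappa/s)[1+O(\omega_*)]$. Hence
$\kappa/s=\lambda-1+O(s)$ and $\omega_*^s=1-1/\lambda+O(s)$. For Eq.~(\ref{exb}),
$L(r)=\eta\omega_c[-\ln(r+\omega_{\rm ir})+O(1)]$ when $r\le1$. This gives the stated $\omega_*$, and
$\omega_{\rm ir}/\omega_*\to0$. In both cases $\kappa\asymp\ep$. The rescaled density
$k(y)=j(\omega_*y)/\kappa$ tends to one for every $y>0$, and $k$ and $yk'$ are uniformly bounded.

Subtracting the pole condition from $1/G$ gives
\[
\frac1{\kappa G(\omega_*y)}=\frac{\omega_*(1+y)}\kappa-k(y)(\ln y-i\pi)
-\int_0^\infty\frac{[k(y')-k(y)](1+y)}{(y-y')(1+y')}\,dy' .
\]
At fixed $y$ the integrand tends to zero and is bounded by a multiple of $(1+y')^{-2}$. Therefore
$\kappa\varrho(\omega_*y)/y\to m(y)$ pointwise. In the same way,
\[
\frac{\omega_*}{\kappa\mathcal Z}=\frac{\omega_*}\kappa+\int_0^\infty\frac{k(y)\,dy}{(1+y)^2}
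\longrightarrow1 .
\]
By Eq.~(\ref{sum}), the integral of $\kappa\varrho(\omega_*y)/y$ then tends to $1=\int m\,dy$.
Scheff\'e's lemma upgrades the pointwise convergence to convergence in $L^1$. From
$\chi=\int(1-e^{-iEt})\,d\mu/E$ and Eq.~(\ref{sum}),
\[
\kappa\Big[\chi-\frac1{1-\lambda}\Big]=\frac{\kappa\mathcal Z}{\omega_*}e^{i\omega_*t}
-\int_0^\infty\frac{\kappa\varrho(\omega_*y)}{y}\,e^{-iy\omega_*t}dy=\nu(i\omega_*t)+o(1),
\]
uniformly in $t$. Completing the square in Eq.~(\ref{identity}) gives
\[
v=T(\lambda-1)\Big|\chi-\frac1{1-\lambda}\Big|^2-\frac T{\lambda-1}-Q,
\]
and Eq.~(\ref{runaway}) follows.

The final photon number is thus $v(\infty)\simeq T(\lambda-1)/\kappa^2\asymp T/\eta^2$. It
\emph{diverges} as the coupling is reduced at fixed $\lambda$. The continuum in
Eq.~(\ref{spectrum}) holds at most $T\int\varrho\,d\omega/\omega\simeq T/\kappa$ photons. The
localized mode therefore carries all but a fraction $O(\eta)$ of the noise power, although
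$\mathcal Z\simeq\omega_*/\kappa$ is exponentially small. This stage sets in at $t\sim1/\omega_*$,
far beyond the times plotted in Ref.~\cite{ALZ}.

\subsection{Dissipation and fluctuation coefficients}

We now prove the noise-induced non-Markovianity observed in Ref.~\cite{ALZ}. From here on we
assume $T,\lambda\le K$ for an arbitrary fixed $K$, and constants may also depend on $K$.

\begin{result}\label{r:rates}
At weak coupling there is a constant $t_1$ such that, for $t_1\le t\le\ln(1/\ep)/(2\gamma_0)$,
\begin{equation}
\frac{\gamma_0}2\le\gamma(t)\le\frac{3\gamma_0}2,\qquad
\widetilde\gamma(t)=2T\,\frac{\lambda-\ell}{1-\ell}\,e^{-\gamma_0t}\sin\Omega t+O(\ep).
\label{rates}
\end{equation}
\end{result}

In this range $\alpha\ge\frac12$. Also $|w|\ge\sqrt\ep$, so $|u|\ge|w|/2$. Laplace inversion gives
\[
i\dot u-\zeta u=\frac i{2\pi}\int_{\mathcal C}Fe^{-izt}dz,\qquad F=\sigma G,\qquad
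F'=G^2[(z-\zeta)\Sigma'-\sigma].
\]
On $I$, the Taylor expansion of step (i) gives $F'=O(\ep+\ep^2|G_0|^2)$. Elsewhere on the rays,
Eq.~(\ref{away}) gives $|F'|\le C\ep/[|\omega|(1+|\omega|)]$. On the semicircle, $|F|\le C\ep\ln t$.
Integrating by parts on the rays, we obtain $|i\dot u-\zeta u|\le C\ep\ln t/t$ for $t\ge2$. Hence
\[
|\gamma-\gamma_0|\le C\ep\,e^{\gamma_0t}\,\frac{\ln t}t .
\]
For $t_1\le t\le1/\gamma_0$ this is below $\gamma_0/2$ if $t_1$ is large. In the rest of the range it
is $O(\ep^{3/2}\ln(1/\ep))$. This proves the first statement.

For the second, Eqs.~(\ref{eom}) and (\ref{identity}) give
\begin{equation}
\dot v=-2T\im\big\{u[1-(1-\lambda)\chi^*]\big\}-\dot Q,\qquad
\dot Q=2\im\Big(u\int q\sqrt j\,\psi^*d\omega\Big).
\label{vdot}
\end{equation}
Write $q=q(1)+O(|\omega-1|)$. The constant part contributes $O(\ep)$ to $\dot Q$ by
Eq.~(\ref{ubound}). The rest contributes $O(\ep)$ by Eq.~(\ref{moments}) and the Cauchy--Schwarz
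inequality. Moreover $2\gamma v=O(\ep)$. Inserting Eqs.~(\ref{ubound}) and (\ref{chi}) completes the
proof.

For $1/f^x$ noise, $\lambda-\ell\asymp(\ep/s)\,t^{-s}$. So $\widetilde\gamma$ turns negative in every
period of this range in which $(T/s)\,t^{-s}e^{-\gamma_0t}$ exceeds a constant, while $\gamma$ stays
positive. At fixed $T>0$ and $x$ close enough to one, this happens however weak the coupling is.

\section{Decoherence of photon states: trace distance and Wigner distribution}\label{sec:wigner}

A negative coefficient does not say how far the evolution is from a Markovian one. To measure
this, call a family of channels $\mathcal M_t$ divisible if, for all $t'>t$, $\mathcal M_{t'}$ is
$\mathcal M_t$ followed by a positive trace-preserving map. This includes every Lindblad equation
with nonnegative time-dependent rates, Gaussian or not. Following the geometric approach reviewed
in Ref.~\cite{RHP}, we define
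\[
\Delta_N=\inf_{\mathcal M\ \mathrm{divisible}}\ \sup_{t\ge0}\ \sup_\rho\
\tfrac12\|\Phi_t\rho-\mathcal M_t\rho\|_1 ,
\]
where $\rho$ runs over the states with at most $N\ge1$ photons.

\begin{result}\label{r:dist}
At weak coupling, with $\theta=T\lambda$,
\begin{equation}
\frac\theta{1+4\theta}-C\ep\le\Delta_N\le C_N(\theta+\ep).
\label{dist}
\end{equation}
The upper bound assumes $\lambda\le\frac12$ or $T=0$, and $C_N$ also depends on $N$.
\end{result}

For the upper bound, take Eq.~(\ref{master}) with the constant coefficients $\Omega$, $\gamma_0$ and
$2\gamma_0n_0$. Its solution is $e^{v_0\mathcal D}\mathcal L_w$ with $v_0=n_0(1-|w|^2)$. The state
$\mathcal L_u\rho$ has at most $N$ photons, and its matrix elements are polynomials in $u$ and $u^*$.
Hence
\[
\|\Phi_t\rho-e^{v_0\mathcal D}\mathcal L_w\rho\|_1\le\|\mathcal L_u\rho-\mathcal L_w\rho\|_1
+|v-v_0|\,\|\mathcal D\mathcal L_w\rho\|_1\le C_N(|u-w|+|v-v_0|).
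\]
For $\lambda\le\frac12$, Result~\ref{r:main} bounds this by $C_N(\theta+\ep)$ at all times. For $T=0$
we have $v=v_0=0$, and Eq.~(\ref{ubound}) suffices.

For the lower bound, let $D(t)$ be the trace distance between the evolved states $|0\rangle$ and
$|1\rangle$. The vacuum evolves into the thermal state $\rho_v$ with mean photon number $v$. Since
$\mathcal D|0\rangle\langle0|=|1\rangle\langle1|-|0\rangle\langle0|$, the one-photon state evolves into
\begin{equation}
\Phi_t|1\rangle\langle1|=\rho_v+|u|^2\partial_v\rho_v .
\label{one}
\end{equation}
The $n$th diagonal element of $\partial_v\rho_v$ has the sign of $n-v$. Summing the positive ones
gives
\[
D=|u|^2g(v),\qquad g(v)=\max_{n\ge1}\frac{n\,v^{n-1}}{(1+v)^{n+1}},\qquad
\frac1{(1+v)^2}\le g(v)\le\frac1{1+v}.
\]
By Eq.~(\ref{main}), $v(\pi/\Omega)=4\theta+O(\ep)$ and $v(2\pi/\Omega)=O(\ep)$. Between these times
$D$ therefore rises by at least $4\theta/(1+4\theta)-C\ep$. A divisible evolution cannot increase
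the trace distance, so by the triangle inequality the rise is at most $4\Delta_N$. This proves
Eq.~(\ref{dist}).

At fixed $T>0$ and bounded $\lambda$, the weak-coupling dynamics thus becomes Markovian if and only
if $\lambda\to0$. For $x$ close enough to one and $\lambda\le\frac12$, the two bounds match:
\begin{equation}
\Delta_N\asymp\frac{\eta}{1-x}.
\end{equation}
At $T=0$ the distance is only $O(\eta)$, so the enhancement is due entirely to thermal noise.

The function $g$ is strictly decreasing, because the maximum is attained at $n-1\le v\le n$, where
its logarithmic derivative is $(n-1-2v)/[v(1+v)]$. At fixed $T,\lambda>0$, Eq.~(\ref{main}) then shows
that $D$ rises by an amount of order one in every period with $\gamma_0t\le1$. The total
information backflow \cite{BLP} is at least of order $1/\eta$. For quadratic fermionic systems, by
contrast, this measure does not depend on the temperature \cite{consiglio}.

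We turn to the Wigner distribution. The evolved distribution is
\[
W(z,t)=\int\frac{d^2z'}{\pi V}\,e^{-|z-uz'|^2/V}\,W(z',0),\qquad V=v+\tfrac12(1-|u|^2).
\]
If $V\ge|u|^2/2$, this is a smoothed Husimi function, so it is nonnegative for every initial state.
Conversely, Eq.~(\ref{one}) gives $W(0,t)=\frac2\pi(1+2v-2|u|^2)/(1+2v)^2$ for a single photon.
Wigner negativity can thus be present exactly when $|u|^2-v>\frac12$. Similarly, $\Phi_t$ is
entanglement breaking exactly when $v\ge|u|^2$ \cite{holevo}, so entanglement with an ancilla can
be present exactly when $|u|^2-v>0$.

For $c=0$ or $\frac12$, let $\mathcal N_c$ be the number of maximal time intervals on which
$E_c(t)=|u|^2-v-c$ is positive. For the Lindblad equation used above, $\mathcal N_c=1$.

\begin{result}\label{r:count}
Fix $M$, $T>0$ and $\lambda>0$, and let $\ep\to0$. Then
\begin{equation}
\mathcal N_c=\frac{1+o(1)}{2\pi\gamma_0}\,\ln\frac{\xi_c+\theta}{\max\{n_0+\theta+c,\ \xi_c-\theta\}},
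\qquad\xi_c=\sqrt{(n_0+1)(n_0+c)+(1-c)\theta}.
\label{count}
\end{equation}
\end{result}

Put $\tau=\gamma_0t$. By Eq.~(\ref{moments}), $v\ge\bar n(2)(1-|u|^2-4M\ep)$ at all times. With
Eq.~(\ref{ubound}), this gives a fixed $\tau_1$ such that $E_c<0$ for all $\tau\ge\tau_1$. For
$\tau\le\tau_1$ we have $\ell\to0$ uniformly, and
\begin{equation}
E_c=A+B\cos\Omega t+o(1),\qquad\dot E_c=-B\sin\Omega t+o(1),\qquad\ddot E_c=-B\cos\Omega t+o(1),
\label{Ec}
\end{equation}
where $A=e^{-2\tau}-n_0(1-e^{-2\tau})-\theta(1+e^{-2\tau})-c$ and $B=2\theta e^{-\tau}$. The first
relation is Eq.~(\ref{main}). For the other two we differentiate Eq.~(\ref{identity}), using
$\chi=1-w+o(1)$, $\dot\chi=iw+o(1)$ and $\ddot\chi=w+o(1)$. The first two derivatives of $Q$ are
$O(\sqrt\ep)$, by Eq.~(\ref{vdot}) and $|\dot u|,\|\dot\psi\|\le\|he_0\|\le C$. The same holds for
$|u|^2$, on replacing $q$ by $1$.

By Eq.~(\ref{Ec}), each period splits into four arcs on which $E_c$ is strictly monotone, convex or
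concave. The number of zeros per period is therefore bounded. Fix $\delta>0$ and take $\ep$ small. A
period with $|A|>B+\delta$ has no zero. In a period with $|A|<B-\delta$, $E_c$ takes both signs, and at
each zero $\dot E_c$ has the sign of $-\sin\Omega t$. Such a period contributes exactly one interval.
The remaining periods fill a set of $\tau$ whose measure vanishes with $\delta$. Thus
$2\pi\gamma_0\mathcal N_c$ tends to the length of $\{\tau\ge0:|A|<B\}$. With $y=e^\tau\ge1$, the
condition $|A|<B$ reads
\[
\big|(n_0+\theta+c)y^2+\theta-n_0-1\big|<2\theta y,
\quad\text{that is,}\quad
\xi_c-\theta<(n_0+\theta+c)\,y<\xi_c+\theta .
\]
This proves Eq.~(\ref{count}).

The logarithm in Eq.~(\ref{count}) is positive for every $\theta>0$. For $\theta>\frac14$, the noise
removes all entanglement and all Wigner negativity within half a period. Half a period later,
$u=1+O(\ep)$ and $v=O(\ep)$, so the initial state is almost fully restored.

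\section{Conclusion}\label{sec:conc}

In conclusion, we have obtained the weak-coupling decoherence dynamics of a resonator under
$1/f^x$ noise in closed form, to all orders in the static shift $\lambda$. The photon number first
oscillates and then rises on a logarithmic time scale. For $\lambda>1$ it finally grows to order
$T/\eta^2$ along the curve $|\nu(i\omega_*t)|^2$. The noise-induced memory found numerically in
Ref.~\cite{ALZ} follows as a theorem. Its size is set by $T\lambda$, and it produces of order $1/\eta$
revivals of Wigner negativity and entanglement, which parity measurements on a single photon could
test in the first case.

Our results concern the number-conserving Hamiltonian and the factorized initial state of
Ref.~\cite{ALZ}. We have not treated counter-rotating terms, and we have not computed numerical
values for the constants in the error bounds. For $\lambda>1$ the dynamics is well defined but the
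Hamiltonian is unbounded below, so in a real device nonlinearities may limit the last stage of
heating.

\end{document}
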